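\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title{Weak order one of the boundary-shifted Euler-Maruyama method
and complete error expansions for stopped diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weak error of the Euler-Maruyama method for a multidimensional
elliptic stochastic differential equation (SDE), stopped at a smooth hypersurface,
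has an expansion to every order in the square root of the step size $h$. For barrier
functionals this confirms a conjecture of Pag\`es. If the boundary is shifted as
proposed by Broadie, Glasserman, and Kou and by Gobet and Menozzi, we show that the
method has order one, and that this is its exact order in total variation for the
killed law. The bound known so far was $o(h^{1/2})$. The proof compares the scheme
with a transformation of the exact solution in a thin tube around the boundary.
\end{abstract}

\section{Introduction}

Let $X$ solve the SDE
\begin{equation}\label{eq:sde}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, $\mu:\R^d\to\R^d$, and
$\sigma:\R^d\to\R^{d\times d}$. Let $D\ni x_0$ be an open set with boundary $\Theta$
and inner unit normal $n$, and let $\tau$ be the exit time of $X$ from $D$. Prices of
barrier options, ruin probabilities, and solutions of Dirichlet problems have the form
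\begin{equation}\label{eq:V}
V=\E\Big(g(\tau,X_\tau)\1_{\{\tau\le T\}}+f(X_T)\1_{\{\tau>T\}}
+\int_0^{\tau\wedge T}k(t,X_t)\,dt\Big).
\end{equation}

The Euler-Maruyama method with step size $h$, where $T/h\in\mathbb N$, is
\[
X^h_0=x_0,\qquad X^h_{t+h}=X^h_t+\mu(X^h_t)h+\sigma(X^h_t)(B_{t+h}-B_t),
\qquad t=0,h,\dots,T-h .
\]
Fix $\gamma\ge0$. We stop the scheme at the first grid time $\tau^h$ at which it has
left $D$ or is within distance $\gamma\sqrt h\,\|\sigma^\top n\|$ of $\Theta$, and we set
\begin{equation}\label{eq:Vh}
V^h=\E\Big(g(\tau^h,X^h_{\tau^h})\1_{\{\tau^h\le T\}}+f(X^h_T)\1_{\{\tau^h>T\}}
+h\sum_{t<\tau^h\wedge T}k(t,X^h_t)\Big),
\end{equation}
where the sum runs over grid times. The plain method is the case $\gamma=0$. The
\emph{boundary-shifted} method is the case
\[
\gamma=\beta:=-\zeta(1/2)/\sqrt{2\pi}=0.5826\ldots,
\]
with $\zeta$ the Riemann zeta function.

Without a boundary, the weak error can be expanded in powers of $h$. This is due to
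Talay and Tubaro \cite{TT}; see \cite{BT,Guyon} for measurable payoffs and densities.
With a boundary, the scheme misses exits between grid times. Gobet \cite{G00} proves
order $1/2$ for the plain method, and Gobet and Menozzi \cite{GM04} show that this is
exact, also for hypoelliptic equations. Order one is known for other methods, which
use Brownian bridge probabilities \cite{G00,G01} or special steps near the boundary
\cite{MT}.

The constant $\beta$ comes from sequential analysis, see Siegmund \cite{Sieg}. Broadie,
Glasserman, and Kou \cite{BGK} use it to correct barrier option prices in the
Black-Scholes model, with error $o(h^{1/2})$. The closest result to ours is by Gobet
and Menozzi \cite{GM10}. For multidimensional elliptic SDEs and compatible data they
prove $V^h-V=c_1h^{1/2}+o(h^{1/2})$ for the plain method, and $V^h-V=o(h^{1/2})$ for
the shifted one. Higher-order terms are available for one-dimensional walks with
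independent increments, where Wiener-Hopf factorization applies to the whole problem,
see Borovkov \cite{Bor}. Howison and Steinberg \cite{HS} compute such terms formally
for the Black-Scholes model.

To our knowledge, two questions have remained open. The first is whether the shifted
method has order one, as it does in experiments \cite{GM10,BA}. The second is a
conjecture of Pag\`es \cite{Pages}, that for barrier functionals the error can be
expanded to higher order in powers of $h^{1/2}$. Such an expansion is the hypothesis
behind multi-step and multilevel Richardson-Romberg extrapolation \cite{Pages,LP}.

In this paper we answer both questions affirmatively, for time-homogeneous elliptic
SDEs with smooth coefficients and a smooth boundary. We need no compatibility between
$f$ and $g$. Order one holds for every bounded measurable $f$, and the complete
expansion holds as soon as $f$ is smooth near $\Theta$. For degenerate $\sigma$ we prove
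order one under a non-parallelity condition, provided that the Dirichlet problem has a
smooth solution.

The proof resembles the approach of Leobacher and Sz\"olgyenyi
\cite{LS17,LS18} to SDEs with discontinuous drift. They remove a singularity along a
hypersurface by perturbing the identity in a tube around it, the perturbation being a
profile in the signed distance times an amplitude. What is left is bounded by the time
that the scheme spends near the hypersurface. In our problem the singularity is the
kink of the killed density at $\Theta$. The tube has width $\sqrt h$, and the profile
solves a Wiener-Hopf equation. The error left by this transformation is again a sum of
profiles times amplitudes, so the construction can be repeated. The repetition follows
the boundary layer method of Vishik and Lyusternik \cite{VL}, and the first profile is
the one used in \cite{HS}. We apply the construction to the density of the scheme,
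and not to the value function. The density has no corner singularity, because $x_0$
lies inside $D$, and this is why $f$ may be irregular.

\section{Preliminaries}

We first state the assumptions. Then we estimate the occupation time of the scheme near
$\Theta$, and finally we construct the transformation.

\subsection{Definitions and assumptions}

We write $C_b^\infty$ for the smooth functions that are bounded together with all their
derivatives. Throughout, $\eps=\sqrt h$ is sufficiently small, $\xi$ is a standard normal
random variable, and $c,C$ are positive constants that do not depend on $h$. A quantity is
$O(\eps^\infty)$ if it is $O(\eps^M)$ for every $M$.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item $\mu,\sigma\in C_b^\infty$.
\item $D=\{G>0\}$ and $\Theta=\{G=0\}\ne\emptyset$, where $G\in C_b^\infty(\R^d)$, and there
is $\delta_0>0$ such that $\|\nabla G\|\ge\delta_0$ on $\{|G|\le\delta_0\}$.
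\item \emph{Non-parallelity:} $\|\sigma^\top\nabla G\|=1$ on $\Theta$.
\item \emph{Ellipticity:} $\sigma\sigma^\top$ is uniformly positive definite.
\end{enumerate}
\end{assumption}

The precise definition of the stopping rule is
\[
z(y)=\frac{G(y)}{\eps}-\gamma,\qquad D_h=\{y:z(y)>0\}\subseteq D,\qquad
\tau^h=\min\{t\in h\mathbb N: X^h_t\notin D_h\}.
\]

\begin{example}
Let $\Theta$ be a compact smooth hypersurface or a hyperplane. Near $\Theta$, let $p$ be the
closest point map and $\Delta$ the signed distance, positive in $D$. Suppose that
$\|\sigma^\top n\|\ge c$ on $\Theta$, which is the non-parallelity condition of \cite{LS18}
and follows from ellipticity. Take
\[
G(x)=\Delta(x)/\|\sigma(x)^\top n(p(x))\|
\]
near $\Theta$, and join $G$ smoothly to a positive constant inside $D$ and to a negative one
outside. Then items 2 and 3 hold, and for $\gamma=\beta$ the set $D_h$ is the shifted domain
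of \cite{GM10}. One may equally evaluate $\sigma$ at $p(x)$.
\end{example}

Let $L$ be the generator of $X$, and let
$Q\varphi(x)=\E\varphi(x+h\mu(x)+\sigma(x)B_h)$. A star denotes the adjoint with respect to
Lebesgue measure. By Taylor's formula there are differential operators $A_i$ with
$C_b^\infty$ coefficients, $A_0=I$, $A_1=L$, such that
\begin{equation}\label{eq:taylor}
\Big\|Q\varphi-\sum_{i<M}h^iA_i\varphi\Big\|_{C_b^N}\le Ch^M\|\varphi\|_{C_b^{N+2M}} .
\end{equation}
We put $\mathcal B_i=\partial_t^i/i!-A_i^*$, so that $\mathcal B_1=\partial_t-L^*$.

\begin{definition}\hfill
\begin{enumerate}
\item An \emph{amplitude} is a smooth function $m$ on $[0,T]\times\R^d$ such that $m$ and each
of its derivatives are $O(e^{-\|y\|})$ and vanish at $t=0$.
\item $\cE$ is the set of measurable $W:(0,\infty)\to\R$ with $|W(z)|\le Ce^{-cz}$ for some
$c,C>0$. A \emph{profile} is a measurable $W:\R\to\R$ of at most polynomial growth whose
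restriction to $(0,\infty)$ is in $\cE$.
\item A \emph{layer term} is a finite sum of functions $W(z(y))\,m(t,y)$ on $[0,T]\times D_h$,
where $W\in\cE$ and the amplitude $m$ do not depend on $h$.
\end{enumerate}
\end{definition}

The letter $\Lambda$ always denotes a layer term, which may change from line to line. We write
$\varphi\approx\sum_j\eps^ja_j$ if, for every $M$, the difference
$\varphi-\sum_{j<M}\eps^ja_j$ is $O(\eps^M)$ uniformly over the grid times. For functions of
$y$ the norm is that of $L^1(D_h)$, unless we say otherwise.

We use three standard facts. The flow of $\nabla G/\|\nabla G\|^2$ identifies
$\{|G|<\delta_0\}$ with $\Theta\times(-\delta_0,\delta_0)$, with uniform bounds on all
derivatives. The first two facts follow by integrating along this flow.

\begin{enumerate}
\item[(F1)] An amplitude that vanishes on $[0,T]\times\Theta$ equals $Gm$ for an amplitude $m$.
The same holds for $C_b^\infty$ functions.
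\item[(F2)] For an amplitude $m$, the function
$I_m(t,s)=\int_{\{G=s\}}m(t,\cdot)\|\nabla G\|^{-1}dS$ is smooth for $|s|<\delta_0$. The same
integral with $|m|$ in place of $m$ is bounded. In particular, by the coarea formula,
every layer term is $O(\eps)$ in $L^1(D_h)$.
\item[(F3)] Under Assumption \ref{ass}, for any amplitudes $F$ and $m$ there is an amplitude
$v$ with $\mathcal B_1v=F$ on $[0,T]\times D$ and $v=m$ on $[0,T]\times\Theta$.
\end{enumerate}

To obtain (F3), multiply the unknown by $\exp((1+\|y\|^2)^{1/2})$. The new equation is
uniformly parabolic with $C_b^\infty$ coefficients and data, and $\Theta$ is uniformly smooth.
With zero initial value, the compatibility conditions of all orders hold, since the data vanish
to infinite order at $t=0$. By Schauder theory \cite[Theorem IV.5.2]{LSU} the solution is
$C_b^\infty$ on $[0,T]\times\overline D$, and its derivatives vanish at $t=0$. Extend it across
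$\Theta$ by Seeley's reflection \cite{Seeley} along the flow.

\subsection{Occupation time close to the boundary}

The next lemma is a discrete-time version of the occupation time estimate in \cite{LS18}. It
does not use ellipticity.

\begin{lemma}\label{lem:occ}
Let items 1--3 of Assumption \ref{ass} hold, and let $a>0$. Then
\[
\sum_{t<T}\E\,e^{-a|G(X^h_t)|/\eps}\le C/\eps .
\]
\end{lemma}

\begin{proof}
Define $\lambda$ by $\lambda(0)=\lambda'(0)=0$ and $\lambda''(s)=\eps^{-1}e^{-a|s|/\eps}$. It is
convex, and $|\lambda'|\le1/a$. Put $Y_t=G(X^h_t)$, and let $\E_t$ be the conditional expectation
given the past at time $t$. By \eqref{eq:taylor}, $|\E_t(Y_{t+h}-Y_t)|\le Ch$.

Choose $\delta_1>0$ such that $\|\sigma^\top\nabla G\|\in[1/2,2]$ on $\{|G|\le\delta_1\}$. With
$Z=(B_{t+h}-B_t)/\eps$ we have
\[
(Y_{t+h}-Y_t)/\eps=(\sigma^\top\nabla G)(X^h_t)\cdot Z+O(\eps(1+\|Z\|^2)).
\]
So if $|Y_t|\le\delta_1$, then $Y_{t+h}-Y_t\in[\eps,2\eps]$ with conditional probability at least
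$c$. Taylor's formula and convexity give
\[
\E_t\lambda(Y_{t+h})-\lambda(Y_t)\ge-Ch+c\,\eps\,e^{-a|Y_t|/\eps}\1_{\{|Y_t|\le\delta_1\}} .
\]
Take expectations and sum over $t$, using $0\le\lambda(Y_t)\le\|G\|_\infty/a$. The terms with
$|Y_t|>\delta_1$ contribute $O(\eps^\infty)$ to the sum in the lemma.
\end{proof}

\subsection{The transformation}

Near $\Theta$ the process $z(X^h)$ is close to a standard Gaussian random walk that is killed on
$(-\infty,0]$. For $z>0$ define
\[
K\Psi(z)=\E\big(\Psi(z+\xi)\1_{\{z+\xi>0\}}\big),\qquad
R_\gamma(z)=-\E\big((z+\xi+\gamma)\1_{\{z+\xi\le0\}}\big).
\]
Both $R_\gamma$ and $1-K1$ belong to $\cE$. The following lemma is a consequence of classical
fluctuation theory.

\begin{lemma}\label{lem:WH}
For every $R\in\cE$ there are a constant $b$ and $W\in\cE$ with $(I-K)(b+W)=R$ on $(0,\infty)$.
For $R=R_\gamma$ the constant is $b=\beta-\gamma$.
\end{lemma}

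\begin{proof}
Let $H$ be the first ascending ladder height of the standard Gaussian walk, and let $U$ be its
renewal measure, including the atom at $0$. We use the following results.
\begin{itemize}
\item $H$ has a density and finite exponential moments, and
$1-\E e^{i\theta\xi}=(1-\E e^{i\theta H})(1-\E e^{-i\theta H})$; see
\cite[XII.3 and XVIII.3]{Feller}.
\item Consequently $U(dx)=dx/\E H+\varrho(dx)$ on $[0,\infty)$, where
$\int e^{cx}|\varrho|(dx)<\infty$ for some $c>0$; see \cite{Stone} and \cite[VII.2]{Asm}.
\item The mean overshoot of the walk over a level tends to $\beta$ as the level tends to
infinity; see \cite{Sieg}.
\end{itemize}
For $z>0$ put
\[
\tilde R(z)=\int_{[0,\infty)}R(z+x)\,U(dx),\qquad
\Psi(z)=\int_{[0,z)}\tilde R(z-x)\,U(dx),
\]
and let $\Psi=0$ on $(-\infty,0]$. The decomposition of $U$ shows that $\tilde R\in\cE$, and that
$\Psi-b\in\cE$ for $b=\int_0^\infty\tilde R(x)\,dx/\E H$. Let $T_\pm\varphi(z)=\E\varphi(z\pm H)$.
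On $(0,\infty)$ we have $(I-T_-)\Psi=\tilde R$ and $(I-T_+)\tilde R=R$. Since $T_+$ only uses
values to the right of $z$, the factorization gives $(I-K)\Psi=(I-T_+)(I-T_-)\Psi=R$ there.

Now let $R=R_\gamma$. Let $S$ be the walk started at $z$, and let $\vartheta$ be its entrance time
into $(-\infty,0]$, which is almost surely finite. Then
\[
\Psi(z)-K^N\Psi(z)=\sum_{j<N}K^jR_\gamma(z)
=-\E\big((S_\vartheta+\gamma)\1_{\{\vartheta\le N\}}\big).
\]
As $\Psi$ is bounded, $K^N\Psi(z)\to0$. Hence $\Psi(z)=-\E S_\vartheta-\gamma$, and this tends to
$\beta-\gamma$ as $z\to\infty$.
\end{proof}

Let $W_\gamma$ be the function that the lemma gives for $R_\gamma$. The transformation replaces the
normal coordinate $G$ by
\[
G_h=G+\eps\big(\beta-\gamma+W_\gamma(z)\big)\qquad\text{on }D_h .
\]
As a function of $z$, it satisfies $KG_h=G_h$, so it is invariant under one step of the killed
walk. It differs from $G$ by a layer term alone exactly if $\gamma=\beta$.

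\section{Main result}

Let $\rho(t,\cdot)$ be the density of $X_t$ on the event $\{\tau>t\}$, and let $q^h(t,\cdot)$ be the
density of $X^h_t$ on $\{\tau^h>t\}$. Let $\rho_1$ be the bounded solution of
\[
\partial_t\rho_1=L^*\rho_1\ \text{ in }D,\qquad
\rho_1=\|\sigma^\top n\|\,\partial_n\rho\ \text{ on }\Theta,\qquad\rho_1(0,\cdot)=0 .
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and let $\gamma\ge0$.
\begin{enumerate}
\item We have
\[
\big\|q^h(T)-\rho(T)-(\beta-\gamma)h^{1/2}\rho_1(T)\big\|_{L^1(D)}\le Ch .
\]
In particular, for the shifted method,
\[
c\,h\le\|q^h(T)-\rho(T)\|_{L^1(D)}\le C\,h .
\]
For every $\gamma\ne\beta$ this distance is of exact order $h^{1/2}$.
\item Let $g,k\in C_b^\infty([0,T]\times\R^d)$, and let $f$ be bounded and measurable. Then
$V^h=V+c_1h^{1/2}+O(h)$, where
\[
c_1=(\beta-\gamma)\Big(\int_D\big(f-g(T)\big)\rho_1(T)\,dy
+\int_0^T\!\!\int_D\big(k+\partial_tg+Lg\big)\rho_1\,dy\,dt\Big).
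\]
In particular, the shifted method has weak order one.
\item Suppose in addition that $f$ agrees with a $C_b^\infty$ function on $\{0<G<\delta\}$ for some
$\delta>0$. Then there are constants $c_2,c_3,\dots$ such that, for every $M$,
\[
V^h=V+\sum_{j=1}^{M-1}c_j\,h^{j/2}+O(h^{M/2}).
\]
\end{enumerate}
\end{theorem}

In \cite{GM10} the exit position is projected onto $\Theta$ before $g$ is evaluated. This is
covered by choosing $g$ constant along the normals near $\Theta$, because the probability that some
step is longer than a fixed positive number is $O(\eps^\infty)$.

For degenerate equations, the regularity of the Dirichlet problem is a hypothesis.

\begin{theorem}\label{thm:deg}
Let items 1--3 of Assumption \ref{ass} hold, and let $\gamma=\beta$ and $g=k=0$. Let
$f\in C_b^\infty$ vanish on $\{G<\delta\}$ for some $\delta>0$. Suppose that there is
$u\in C_b^\infty([0,T]\times\R^d)$ with $\partial_tu=Lu$ in $D$, $u=0$ on $\Theta$, and
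$u(0,\cdot)=f$ in $D$. Then $|V^h-V|\le Ch$.
\end{theorem}

The proofs rest on two lemmas. The first shows that amplitudes and layer terms keep their form
under one step of the scheme. Profiles may be discontinuous, so they cannot be differentiated. We
move the expansion onto the Gaussian density by a change of variables.

\begin{lemma}\label{lem:step}
Let items 1--3 of Assumption \ref{ass} hold. Let $m$ be an amplitude, let $W$ be a profile, and put
$\overline W(z)=\E W(z+\xi)$. Then
\begin{align}
Q^*m&\approx\sum_{i\ge0}h^iA_i^*m,\label{eq:step1}\\
Q^*\big(W(z)m\big)&\approx\overline W(z)\,m+\sum_{j\ge1}\eps^j\Lambda_j .\label{eq:step2}
\end{align}
Each remainder in \eqref{eq:step1} is controlled by finitely many of the norms
$\|e^{\|y\|}\partial_y^\alpha m\|_\infty$. Both expansions also hold with $Q,A_i$ in place of
$Q^*,A_i^*$, with $C_b^\infty$ functions in place of amplitudes, and with the supremum norm on $D_h$.
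\end{lemma}

\begin{proof}
For small $\|u\|$ and $h$, the map $x\mapsto x+\sigma(x)u+h\mu(x)$ is a diffeomorphism of $\R^d$.
Denote its inverse by $\Xi(y,u,h)$, and put $J=\det\partial_y\Xi$. The functions $\Xi-y$ and $J$ have
bounded derivatives of all orders, and
\[
\Xi(y,u,h)=y-\sigma(y)u+O(\|u\|^2+h),\qquad J(y,0,0)=1 .
\]
Let $\ell=\log^2(1/\eps)$, let $\phi$ be the standard normal density on $\R^d$, and define
\[
S\varphi(y)=\int_{\|\theta\|\le\ell}J(y,\eps\theta,h)\,
\varphi\big(\Xi(y,\eps\theta,h)\big)\,\phi(\theta)\,d\theta .
\]
This is the part of $Q^*\varphi$ that comes from Brownian increments of norm at most $\eps\ell$. Hence
$\|Q^*\varphi-S\varphi\|_{L^1}\le O(\eps^\infty)\|\varphi\|_{L^1}$. Since $G$ is bounded, the $L^1$-norm
of $W(z)m$ grows at most like a power of $1/\eps$. So we may replace $Q^*$ by $S$ in both claims.

For \eqref{eq:step1}, expand $J\,m(t,\Xi)$ in $(u,h)$ and integrate. Odd moments vanish, so only powers
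of $h$ occur, and the remainders are $O(h^M)e^{-\|y\|}$. Testing against smooth functions and using
\eqref{eq:taylor} identifies the coefficients as $A_i^*m$.

For \eqref{eq:step2}, fix $y\in D_h$ and write $z=z(y)$. In the integral defining $S$ we have
$|z(\Xi)-z|\le C_0\ell$. If $z>2C_0\ell$, then $S(W(z)m)(y)$ and every layer term are
$O(\eps^\infty)e^{-\|y\|}$. So assume that $0<z\le2C_0\ell$. Then $G(y)=\eps(z+\gamma)$ is small.

Put $e=-\sigma^\top\nabla G$ and $\nu=e/\|e\|$. By non-parallelity and (F1), we have
$\|e\|=1+G\kappa$ near $\Theta$, with $\kappa\in C_b^\infty$. Write
\[
G(\Xi(y,u,h))-G(y)=e(y)\cdot u+\Gamma(y,u,h),\qquad\Gamma=O(\|u\|^2+h).
\]
For a small parameter $s$, substitute
\[
w=u+\nu(y)\big(s\,\kappa(y)\,\nu(y)\cdot u+\Gamma(y,u,h)\big).
\]
For $s=G(y)$ this gives $\nu(y)\cdot w=G(\Xi)-G(y)$. Near $0$ the substitution has a smooth inverse
$u=w+b(y,s,w,h)$. Here $b$ has bounded derivatives, and $b=O(|s|\|w\|+\|w\|^2+h)$.

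Now set $s=\eps(z+\gamma)$, $w=\eps\eta$, $h=\eps^2$, and $u=\eps\theta$. Then
\[
\theta=\eta+\eps\tilde b,\qquad
\tilde b=\eps^{-2}\,b\big(y,\eps(z+\gamma),\eps\eta,\eps^2\big),\qquad
z(\Xi)=z+\nu(y)\cdot\eta .
\]
Regard $y,z,\eta,\eps$ as independent variables. Then $\tilde b$ is smooth in $\eps$ up to $\eps=0$, and
its $\eps$-derivatives are bounded by polynomials in $(z,\|\eta\|)$. At $\eps=0$ they are polynomials in
$(z,\eta)$ whose coefficients are smooth functions of $y$ with bounded derivatives. We obtain
\[
S\big(W(z)m\big)(y)=\int_{\Omega}W\big(z+\nu(y)\cdot\eta\big)\,P\,\phi(\eta)\,d\eta,
\]
where $\Omega$ lies between the centred balls of radii $\ell/2$ and $2\ell$, and
\[
P=m(t,\Xi)\,J\,\det(I+\partial_wb)\,
\exp\big(-\eps\,\eta\cdot\tilde b-\eps^2\|\tilde b\|^2/2\big).
\]
The exponent is $O(\eps\ell^3)$ on $\Omega$. Taylor's formula in $\eps$ therefore gives
\[
P=m(t,y)+\sum_{j=1}^{M-1}\eps^jP_j+O\big(\eps^M(1+z+\|\eta\|)^{C}\big)e^{-\|y\|},
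\]
where $C$ depends on $M$. Each $P_j$ is a polynomial in $(z,\eta)$. Its coefficients become amplitudes
after multiplication by a cutoff function of $G$ that equals $1$ near $\Theta$.

Since $W$ is a profile, the integral of $|W(z+\nu\cdot\eta)|(1+z+\|\eta\|)^C\phi(\eta)$ over $\eta$ is
bounded for $z>0$. So the remainder contributes $O(\eps^M)e^{-\|y\|}$. In the other terms we replace
$\Omega$ by $\R^d$, at a cost of $O(\eps^\infty)e^{-\|y\|}$, and integrate out the component of $\eta$
orthogonal to $\nu(y)$. The first term becomes $\overline W(z)m$. Each of the others becomes a finite sum
of amplitudes multiplied by functions $z^i\,\E(\xi^lW(z+\xi))$, and these functions belong to $\cE$.
This proves \eqref{eq:step2}.

For $Q$, repeat the argument with $\Xi=y+\sigma(y)u+h\mu(y)$, $J=1$, and $e=\sigma^\top\nabla G$, and omit
the weight $e^{-\|y\|}$.
\end{proof}

The \emph{residual} of a function $\varphi$ in the killed scheme is
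\[
\cR\varphi(t)=\varphi(t+h)-Q^*\big(\1_{D_h}\varphi(t)\big)\qquad\text{on }D_h .
\]
Let $v,m$ be amplitudes and let $W\in\cE$. Write $\1_{D_h}v=v-\1_{\{z\le0\}}v$, extend $W$ by zero, and
apply Lemma \ref{lem:step} and Taylor's formula in $t$. This gives
\begin{align}
\cR v&\approx\sum_{i\ge1}\eps^{2i}\mathcal B_iv+(1-K1)(z)\,v+\sum_{j\ge1}\eps^j\Lambda_j,
\label{eq:R1}\\
\cR\big(W(z)m\big)&\approx(W-KW)(z)\,m+\sum_{j\ge1}\eps^j\Lambda_j .\label{eq:R2}
\end{align}
If $v=Gm$, then $\1_{\{z\le0\}}v=\eps(z+\gamma)\1_{\{z\le0\}}m$, and we get the more precise form
\begin{equation}\label{eq:R3}
\cR v\approx\sum_{i\ge1}\eps^{2i}\mathcal B_iv-\eps R_\gamma(z)\,m+\sum_{j\ge2}\eps^j\Lambda_j .
\end{equation}

The second lemma deals with the initial Dirac mass and does not involve the boundary. Let $\pi^h(t)$ be
the law of $X^h_t$. For $t>0$ we identify it with its density. Put
$\mathcal O=([0,T]\times\R^d)\setminus\{(0,x_0)\}$.

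\begin{lemma}\label{lem:free}
Let Assumption \ref{ass} hold. There are distributions $\pi_j(t)$, $j\ge0$, with $\pi_0(t)$ the law of
$X_t$, which have the following properties.
\begin{enumerate}
\item For $\varphi\in C_b^\infty([0,T]\times\R^d)$ the functions $t\mapsto\langle\pi_j(t),\varphi(t)\rangle$
are smooth on $[0,T]$, and
$\langle\pi^h(t),\varphi(t)\rangle\approx\sum_jh^j\langle\pi_j(t),\varphi(t)\rangle$.
\item On $\mathcal O$, each $\pi_j$ is a smooth function that vanishes to infinite order at $t=0$. The
expansion $\pi^h\approx\sum_jh^j\pi_j$ holds uniformly on compact subsets of $\mathcal O$, and so do its
derivatives in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the argument of \cite{TT}. The semigroup $P_t$ of $X$ and the powers $Q^{t/h}$ are
bounded on each $C_b^N$, uniformly in $h$ and on bounded time intervals. Define
\[
\pi_0(t)=P_t^*\delta_{x_0},\qquad
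\pi_j(t)=-\int_0^tP^*_{t-s}\sum_{i=2}^{j+1}\mathcal B_i\pi_{j+1-i}(s)\,ds .
\]
By induction, each $\pi_j$ is smooth in $t$, and each of its time derivatives is locally bounded in the
dual of some $C_b^N$. Moreover,
\begin{equation}\label{eq:pi}
\mathcal B_1\pi_j=-\sum_{i=2}^{j+1}\mathcal B_i\pi_{j+1-i} .
\end{equation}
Let $\pi^{(M)}=\sum_{j\le M}h^j\pi_j$. By \eqref{eq:taylor} and \eqref{eq:pi},
$\pi^{(M)}(t+h)-Q^*\pi^{(M)}(t)=O(h^{M+2})$ in the dual of $C_b^N$, for some $N=N(M)$. Summing over the
steps gives $\pi^h-\pi^{(M)}=O(h^{M+1})$ in this space, which proves the first part.

By \eqref{eq:pi}, all the distributions $\partial_t^i\pi_j(0)$ are supported in $\{x_0\}$. Hence, if we
extend $\pi_j$ by zero to $t<0$, equation \eqref{eq:pi} continues to hold away from $(0,x_0)$. The operator
$\partial_t-L^*$ is hypoelliptic. By induction, the extended $\pi_j$ are therefore smooth away from
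$(0,x_0)$.

Guyon \cite{Guyon} proves that, for $C_b^\infty$ coefficients and uniformly elliptic $\sigma\sigma^\top$,
\[
|\partial_y^\alpha\pi^h(t,y)|\le C_\alpha\,t^{-(d+|\alpha|)/2}\exp\big(-c_\alpha\|y-x_0\|^2/t\big),
\qquad0<t\le T,
\]
for every multi-index $\alpha$, with constants independent of $h$. Let $\psi$ be smooth with compact support
in $\mathcal O$. Then, uniformly in $t$, the function $\psi(\pi^h-\pi^{(M)})(t)$ is $O(1)$ in every Sobolev
space $H^s(\R^d)$, and it is $O(h^{M+1})$ in $H^{-N-d}(\R^d)$. By interpolation it is $O(h^M)$ in every
$H^s(\R^d)$. Since $M$ is arbitrary, Sobolev embedding gives the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: removing the initial singularity.}
Choose $\chi\in C_c^\infty(D)$ with $\chi=1$ near $x_0$, and put $r=q^h-\chi\pi^h$, where
$q^h(0)=\delta_{x_0}$. Since $q^h(t+h)=\1_{D_h}Q^*q^h(t)$, we have
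\begin{equation}\label{eq:r}
r(0)=0,\qquad r(t+h)=\1_{D_h}Q^*r(t)+F^h(t),
\end{equation}
with $F^h=\1_{D_h}Q^*(\chi\pi^h)-\chi Q^*\pi^h$.

Choose $\psi\in C_c^\infty(D\setminus\{x_0\})$ with $\psi=1$ near the support of $\nabla\chi$. One step from
the support of $\chi$ leaves $D_h$ with probability $O(\eps^\infty)$. One step from the support of $1-\psi$
changes the value of $\chi$ with probability $O(\eps^\infty)$. So, in $L^1$,
\[
F^h=(Q^*\chi-\chi Q^*)(\psi\pi^h)+O(\eps^\infty).
\]
By \eqref{eq:step1} and Lemma \ref{lem:free}, there are amplitudes $F_i$ such that
\begin{equation}\label{eq:F}
F^h\approx\sum_{i\ge1}\eps^{2i}F_i,\qquad F_1=L^*(\chi\pi_0)-\chi L^*\pi_0 .
\end{equation}

\emph{Step 2: repeating the transformation.}
We construct amplitudes $v_j$ and layer terms $\Lambda^{(j)}$ such that, for every $N\ge0$, the function
$\varphi_N=\sum_{j<N}\eps^j(v_j+\Lambda^{(j)})$ satisfies
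\begin{equation}\label{eq:ind}
\cR\varphi_N-F^h\approx\sum_{j\ge N+2}\eps^jF_{N,j}+\sum_{j\ge N}\eps^j\Lambda_{N,j}
\end{equation}
with amplitudes $F_{N,j}$ and layer terms $\Lambda_{N,j}$. For $N=0$ this is \eqref{eq:F}.

Suppose that \eqref{eq:ind} holds for $N$, and write $\Lambda_{N,N}=\sum_aR_a(z)m_a$. By Lemma \ref{lem:WH}
there are constants $b_a$ and functions $W_a\in\cE$ with $(I-K)(b_a+W_a)=-R_a$. By (F3) there is an amplitude
$v_N$ with
\[
\mathcal B_1v_N=-F_{N,N+2}\ \text{ in }D,\qquad v_N=\sum_ab_am_a\ \text{ on }\Theta .
\]
Put $\Lambda^{(N)}=\sum_aW_a(z)m_a$, and compute $\cR\varphi_{N+1}$ by \eqref{eq:R1} and \eqref{eq:R2}. The
amplitude of order $\eps^{N+2}$ is $F_{N,N+2}+\mathcal B_1v_N$, which vanishes on $D_h$. The layer term of
order $\eps^N$ is
\[
\sum_aR_a(z)m_a+(1-K1)(z)\,v_N+\sum_a(W_a-KW_a)(z)\,m_a
=(1-K1)(z)\Big(v_N-\sum_ab_am_a\Big).
\]
By (F1), the last bracket equals $G\tilde m=\eps(z+\gamma)\tilde m$ for an amplitude $\tilde m$. So this term
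is $\eps$ times a layer term, and \eqref{eq:ind} holds for $N+1$.

\emph{Step 3: the first two terms.}
For $N=0$ we get $\Lambda^{(0)}=0$, $\mathcal B_1v_0=F_1$ in $D$, and $v_0=0$ on $\Theta$. By \eqref{eq:F},
the function $\chi\pi_0+v_0$ solves the forward equation in $D$, with zero boundary values and initial value
$\delta_{x_0}$. Hence
\[
\rho=\chi\pi_0+v_0\qquad\text{in }D .
\]
Write $v_0=Gm_0$. On $\Theta$ we have
$m_0=\partial_n\rho/\|\nabla G\|=\|\sigma^\top n\|\,\partial_n\rho$.

We use the form \eqref{eq:R3} for $\cR v_0$. Together with \eqref{eq:F}, it gives \eqref{eq:ind} for $N=1$
with $F_{1,3}=0$ and $\Lambda_{1,1}=-R_\gamma(z)m_0$. By Lemma \ref{lem:WH},
\[
v_1=(\beta-\gamma)\rho_1\ \text{ in }D,\qquad\Lambda^{(1)}=W_\gamma(z)\,m_0 .
\]

\emph{Step 4: comparison with the scheme.}
Let $E=r-\1_{D_h}\varphi_N$. Amplitudes vanish at $t=0$, so $E(0)=0$. By \eqref{eq:r},
\[
E(t+h)=\1_{D_h}Q^*E(t)-\1_{D_h}\big(\cR\varphi_N-F^h\big)(t).
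\]
The operator $Q^*$ is a contraction on $L^1$, and there are $T/\eps^2$ steps. So \eqref{eq:ind} gives
$\|E(t)\|_{L^1}\le C\eps^{N-2}$ at all grid times. Since $N$ is arbitrary,
\begin{equation}\label{eq:master}
q^h-\chi\pi^h\approx v_0+\eps\big((\beta-\gamma)\rho_1+W_\gamma(z)m_0\big)
+\sum_{j\ge2}\eps^j\big(v_j+\Lambda^{(j)}\big).
\end{equation}

\emph{Step 5: proof of part 1.}
By Lemma \ref{lem:free}, $\chi(\pi^h-\pi_0)(T)=O(h)$ in $L^1$. By (F2), $\eps W_\gamma(z)m_0=O(h)$ in
$L^1(D_h)$. Hence \eqref{eq:master} gives the first estimate on $D_h$. On the strip
$D\setminus D_h=\{0<G\le\gamma\eps\}$ we have $q^h=0$, and by (F2) both $\rho=Gm_0$ and $\eps\rho_1$ have
$L^1$-norm $O(h)$ there. This proves the first estimate.

By the strong maximum principle and Hopf's lemma, $m_0(T,\cdot)>0$ on the boundary of the component of $D$
that contains $x_0$. Also $m_0\ge0$ on all of $\Theta$. For $\gamma=\beta$ it follows that
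\[
\|q^h(T)-\rho(T)\|_{L^1(D)}\ge\int_{D\setminus D_h}\rho(T)\,dy
=\int_0^{\beta\eps}s\,I_{m_0}(T,s)\,ds\ge c\,h .
\]
It also follows that $\rho_1(T)$ is not identically zero, which gives the claim for $\gamma\ne\beta$.

\emph{Step 6: proof of parts 2 and 3.}
Let $\varphi\in C_b^\infty([0,T]\times\R^d)$, let $m$ be an amplitude, and let $W\in\cE$. For a fixed
$\delta\in(0,\delta_0)$, the coarea formula gives
\begin{align*}
\int_{D_h}\varphi m\,dy&=\int_D\varphi m\,dy-\int_0^{\gamma\eps}I_{\varphi m}(t,s)\,ds,\\
\int_{D_h}\varphi\,W(z)\,m\,dy&=\eps\int_0^{\delta/\eps-\gamma}W(z)\,
I_{\varphi m}\big(t,\eps(z+\gamma)\big)\,dz+O(\eps^\infty).
\end{align*}
By Taylor's formula in $s$, both have expansions in $\eps$ with coefficients that are smooth in $t$. For
$m=v_0$ the integral over $[0,\gamma\eps]$ is $O(\eps^2)$. With \eqref{eq:master} and the first part of Lemma
\ref{lem:free}, we conclude that
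\begin{equation}\label{eq:test}
\langle q^h(t),\varphi(t)\rangle\approx\langle\rho(t),\varphi(t)\rangle
+\eps(\beta-\gamma)\int_D\rho_1(t)\varphi(t)\,dy+\sum_{j\ge2}\eps^ja_j(t),
\end{equation}
where all coefficients belong to $C^\infty([0,T])$.

At $t=T$, the same argument applies to a bounded measurable test function that agrees with a $C_b^\infty$
function on $\{0<G<\delta\}$. Indeed, the two coarea formulas only use smoothness on this set, and by the second
part of Lemma \ref{lem:free} the expansion of $\chi\pi^h(T)$ holds in $L^1$.

Finally, write $g(\tau^h\wedge T,X^h_{\tau^h\wedge T})$ as a telescoping sum, and apply It\^o's formula to
$g(\tau\wedge T,X_{\tau\wedge T})$. This gives
\begin{align*}
V^h&=g(0,x_0)+\langle q^h(T),f-g(T)\rangle
+h\sum_{t<T}\Big\langle q^h(t),\,k(t)+\frac{Qg(t+h)-g(t)}{h}\Big\rangle,\\
V&=g(0,x_0)+\langle\rho(T),f-g(T)\rangle
+\int_0^T\big\langle\rho(t),(k+\partial_tg+Lg)(t)\big\rangle\,dt .
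\end{align*}
By \eqref{eq:taylor}, the test function in the sum has an expansion in powers of $h$, in the supremum norm. Its
coefficients are in $C_b^\infty$, and the leading one is $k+\partial_tg+Lg$. Apply \eqref{eq:test} to each
coefficient, and then the Euler-Maclaurin formula to each Riemann sum. The latter only adds powers of $h$. So the
sum has a complete expansion in $\eps$. Its first two coefficients are the time integrals in $V$ and in $c_1$.

For the term at time $T$, use part 1 if $f$ is only bounded and measurable. Use \eqref{eq:test} at $t=T$ if $f$ is
smooth near $\Theta$. This proves parts 2 and 3.
\end{proof}

In the degenerate case we do not solve any further Dirichlet problem. We stop the construction after two
corrections and bound the rest by the occupation time.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
In this proof $\cR$ is defined with $Q$ in place of $Q^*$, amplitudes are replaced by $C_b^\infty$ functions, and
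all estimates are uniform on $D_h$. By Lemma \ref{lem:step}, formulas \eqref{eq:R1}--\eqref{eq:R3} remain valid,
now with $\mathcal B_1=\partial_t-L$.

It\^o's formula gives $V=u(T,x_0)$. Write $u=Gm$. Since $\gamma=\beta$, we have $(I-K)W_\beta=R_\beta$ and
$G_hm=u+\eps W_\beta(z)m$. Hence \eqref{eq:R2} and \eqref{eq:R3} give
\[
\cR(G_hm)=\eps^2\sum_aR_a(z)m_a+\eps^3\Lambda+O(\eps^4)
\]
with finitely many $R_a\in\cE$ and $m_a\in C_b^\infty$. Solve $(I-K)(b_a+W_a)=-R_a$, and put
\[
\varphi=G_hm+\eps^2\sum_a\big(b_a+W_a(z)\big)m_a .
\]
By \eqref{eq:R1} and \eqref{eq:R2} the terms of order $\eps^2$ cancel, so that
\[
|\cR\varphi|\le C\eps^3e^{-cG/\eps}+C\eps^4 .
\]
We have $\varphi(T,x_0)=V+O(h)$. Since $m(0,\cdot)=0$ on $\{0<G<\delta\}$, we also have $\varphi(0,\cdot)=f+O(h)$
on $D_h$. Telescoping along the killed scheme and applying Lemma \ref{lem:occ} yields
\[
|V^h-V|\le Ch+\sum_{t<T}\E\big(|\cR\varphi(T-t-h,X^h_t)|\,\1_{\{\tau^h>t\}}\big)
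\le Ch+C\eps^3\eps^{-1}+C\eps^4h^{-1}\le Ch .\qedhere
\]
\end{proof}

\section{Examples}

\paragraph{Brownian motion on a half-line}
Let $d=1$, $\mu=0$, $\sigma=1$, and $D=(0,\infty)$, and let $\phi_t$ be the centred normal density with variance $t$.
Then $\rho(t,y)=\phi_t(y-x_0)-\phi_t(y+x_0)$ and $\rho_1(t,y)=-2\phi_t'(y+x_0)$. Theorem \ref{thm:main} gives
\[
\P(\tau^h>T)=\P(\tau>T)+2(\beta-\gamma)\,\phi_T(x_0)\,h^{1/2}+O(h),
\]
which agrees with the classical corrected diffusion approximation.

\paragraph{Up-and-out call}
Let $X$ be the log-price in a local volatility model with $C_b^\infty$ coefficients and volatility bounded away from
zero. Let $D=(-\infty,\log b)$, and let $f(y)=(e^y-a)^+$ on $D$, where $0<a<b$. This payoff has a kink at the strike
and does not vanish at the barrier. It is bounded on $D$ and smooth near $\Theta$, so all parts of Theorem
\ref{thm:main} apply. The same holds in elliptic multi-asset models with a barrier on one asset, for bounded payoffs
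that are $C_b^\infty$ near the barrier.

\paragraph{The law of the exit time}
Take $\varphi=1$ and $\gamma=\beta$ in \eqref{eq:test}. Since $t\mapsto\P(\tau>t)$ is smooth, the estimate extends from
the grid to all times:
\[
\sup_{0\le t\le T}\big|\P(\tau^h\le t)-\P(\tau\le t)\big|\le Ch .
\]

\paragraph{Extrapolation}
In the setting of part 3 of Theorem \ref{thm:main}, fix $M\ge2$. Let $w_1,\dots,w_M$ solve the Vandermonde system
$\sum_iw_i=1$ and $\sum_iw_i\,i^{-j/2}=0$ for $j=1,\dots,M-1$. Then
\[
\sum_{i=1}^Mw_iV^{h/i}=V+O(h^{M/2}).
\]
So every weak order can be reached with the plain method. For the shifted method, two step sizes already give
$2V^{h/2}-V^h=V+O(h^{3/2})$.

\paragraph{Conclusion}
For smooth elliptic equations and smooth boundaries, the error of the stopped Euler-Maruyama method has a complete
expansion in $h^{1/2}$. Among the shifts $\gamma\ge0$, only $\beta$ improves the order in total variation, and it
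improves it to exactly one. We assume more smoothness than \cite{GM10}, and we do not treat time-dependent coefficients
or domains. Domains with corners and the lookback functionals that are also considered in \cite{Pages} are not covered.

\end{document}
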